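\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
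\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Automorphism groups of Kummer surfaces]{The automorphism groups of Kummer surfaces of arbitrary abelian surfaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphism group of the Kummer surface of every abelian surface over an algebraically closed field of characteristic two, with no assumption on the Picard number or the $p$-rank. When the Kummer surface is a $K3$ surface, the answer is an exact formula in terms of an explicit lattice. For all supersingular abelian surfaces, and for Picard general ordinary Jacobians, we give generators and defining relations.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian surface with inversion $\iota$. Its Kummer surface $X=\Km(A)$ is the minimal resolution of $A/\la\iota\ra$. Over the complex numbers, generators of $\Aut(X)$ were found by Kond\=o \cite{Ko} for a general Jacobian, following work of Klein, Hutchinson and Keum, and by Keum and Kond\=o \cite{KeKo} for several products of elliptic curves.

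In characteristic two, $X$ is a $K3$ surface if the $p$-rank of $A$ is $1$ or $2$, and a rational surface if $A$ is supersingular (Shioda \cite{Shioda}, Katsura \cite{Ka}). Kond\=o and Mukai \cite{KM} gave generators of $\Aut(X)$ for the Picard general members of five families: Jacobians of $p$-rank $2$ and $1$, and three kinds of products. They exclude all other N\'eron--Severi lattices and the ground field $\overline\bfF_2$, and they ask for a study of the supersingular case. For an arbitrary $K3$ surface of finite height, Lieblich and Maulik \cite{LM} describe the automorphism group up to finite kernel and cokernel, and Vlachos \cite{Vl} has decided when it is finite. Jang \cite{Jang} studied its action on transcendental cycles in odd characteristic.

Our purpose is to determine $\Aut(\Km(A))$ exactly for \emph{every} abelian surface $A$ in characteristic two (Theorems \ref{MainK3} and \ref{MainSS}).

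Suppose first that the $p$-rank $f$ of $A$ is positive. We show that $S=\NS(X)$ is a lattice $S_f(\NS(A))$ which is built from $\NS(A)$ by the rule \eqref{Sf}. Say that $A$ is \emph{of cyclic type $n$} if it contains, as abelian subvarieties, an ordinary elliptic curve $E$ and a supersingular elliptic curve $F$ such that $E\cap F$ is cyclic of order $n$. Put
\[
\mu_A=\begin{cases}
\{\beta\in\Aut_0(F):\ \beta(E\cap F)=E\cap F\}&\text{if $A$ is of cyclic type},\\
\{\pm1\}&\text{otherwise}.
\end{cases}
\]
This group acts on $S^*/S$. The elements $\pm1$ act as scalars. In the case of cyclic type, $S\cong U(n)\oplus 2E_8$, and an element which multiplies $E\cap F$ by $\lambda$ acts on $S^*/S=(\bfZ/n\bfZ)^2$ as $\mathrm{diag}(\lambda,\lambda^{-1})$. We prove that
\begin{equation}\label{formula}
\Aut(X)\cong\{(\gamma,\beta)\in O^+(S)\times\mu_A:\ \gamma=\beta\text{ on }S^*/S\}\,/\,W(S).
\end{equation}
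The possibilities are listed in Table \ref{table1}. Every non-supersingular Jacobian belongs to one of the first two rows. The last row is the finite group found in \cite{KM}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Abelian surface & $\NS(X)$ & $\mu_A$\\ \hline
$p$-rank $2$ & $S_2(\NS(A))$ & $\{\pm1\}$\\ \hline
$p$-rank $1$, not of cyclic type & $S_1(\NS(A))$ & $\{\pm1\}$\\ \hline
cyclic type $n>1$ & $U(n)\oplus2E_8$ & cyclic of order $2$, $4$ or $6$\\ \hline
cyclic type $1$ & $U\oplus2E_8$ & $SL_2(\bfF_3)$\\ \hline
\end{tabular}
\medskip
\caption{Abelian surfaces of positive $p$-rank}\label{table1}
\end{table}

Next suppose that $A$ is supersingular. Let the alternating group $\frakA_5$ permute the generators of
\begin{equation}\label{Delta}
\Delta=\la x_1,\dots,x_5\mid x_i^3=(x_i^{-1}x_j)^2=1\ra .
\end{equation}
Then $\Aut(X)$ is $\Delta\rtimes\frakA_5$ if $A$ is superspecial, $\Delta\rtimes\bfZ/5\bfZ$ if $A$ is the Jacobian of $y^2+y=x^5$, and $\Delta$ in all other cases.

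We also sharpen the theorem of Kond\=o and Mukai on a Picard general ordinary Jacobian. We find all relations among their generators, and deduce that the minimal number of generators is eight (Theorem \ref{MainRel}). In the other cases of positive $p$-rank, our answer \eqref{formula} is arithmetic and is not a list of generators. There can be no such lists of bounded length: if the ground field is not $\overline\bfF_2$, the number of generators of $\Aut(X)$ is unbounded as $A$ varies (Theorem \ref{MainGen}).

The automorphisms in \eqref{formula} are produced by two different liftings, those of Lieblich--Maulik \cite{LM} and of Lazda--Skorobogatov \cite{LS}. The main point is to show that there are no others. We do this by combining crystalline slopes with Tate's theorem on $\End(A)$. For ordinary $A$ one could use the canonical lifting of Nygaard \cite{Ny} instead.

Section \ref{sec2} collects the results which we quote. Sections \ref{sec3} and \ref{sec4} treat the N\'eron--Severi lattice and the automorphism group for positive $p$-rank, and Section \ref{sec5} treats the supersingular case. Section \ref{sec6} gives the relations for ordinary Jacobians. Section \ref{sec7} concerns products of isogenous elliptic curves.

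\medskip
{\bf Notations and convention.}
The ground field $k$ is any algebraically closed field of characteristic $2$, and $\ell$ denotes an odd prime. We write $\Aut_0(A)$ for the group of automorphisms of $A$ fixing the origin, and $\End^0(A)=\End(A)\otimes\bfQ$.

Root lattices are negative definite, and $U$ is the hyperbolic plane. For an even lattice $L$, we denote the dual by $L^*$, the discriminant form on $L^*/L$ by $q_L$, and the lattice with the form multiplied by $a$ by $L(a)$. Symbols such as $2E_8$ mean orthogonal sums. If $L$ is hyperbolic, $O^+(L)$ is the group of isometries preserving the positive cone, and $W(L)$ is the normal subgroup generated by the reflections in $(-2)$-vectors. The reflection in a vector $v$ is $s_v$.

\section{Preliminaries}\label{sec2}

\subsection{Kummer surfaces and their cohomology}\label{coh}
Let $A$ have $p$-rank $f\geq1$ and Picard number $\rho$, and let $\pi:A\to Y=A/\la\iota\ra$ be the quotient map. The singularities of $Y$ are rational double points. The exceptional curves on $X=\Km(A)$ span a sublattice $N$ of $S=\NS(X)$, isomorphic to $4D_4$ if $f=2$ and to $2D_8$ if $f=1$ (\cite{Shioda}, \cite{Ka}).

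Write $H_\ell(\,\cdot\,)=H^2(\,\cdot\,,\bfZ_\ell(1))$. The graph of $A\dashrightarrow X$ induces a map $\theta:H_\ell(A)\to H_\ell(X)$ with image perpendicular to $N$, and ${}^t\theta\,\theta=1+\iota^*=2$. Comparing ranks and determinants, we get
\begin{equation}\label{H2}
H_\ell(X)\cong H_\ell(A)(2)\oplus(N\otimes\bfZ_\ell).
\end{equation}
The same holds rationally in crystalline cohomology. Thus $X$ has height $h=3-f$. The part of slope $<1$ of $H^2_{\cris}(X)\otimes\bfQ$ is a simple isocrystal of rank $h$. Its endomorphisms form a central division algebra of dimension $h^2$ over $\bfQ_2$.

Let $T_\ell$ and $T_{\cris}$ be the orthogonal complements of $S$ in $H_\ell(X)$ and in $H^2_{\cris}(X/W(k))$. By \eqref{H2}, $V_\ell=T_\ell\otimes\bfQ$ is identified with the complement of $\NS(A)$ in $H_\ell(A)\otimes\bfQ$, and has dimension $6-\rho$. The sublattices $S\otimes\bfZ_\ell$ and $S\otimes W(k)$ are primitive, the latter because $S\otimes k\to H^1(X,\Omega^1)$ is injective in finite height \cite[Proposition 10.3]{GK}. Hence there are $\Aut(X)$-equivariant isomorphisms
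\begin{equation}\label{glue}
(S^*/S)\otimes\bfZ_\ell\cong T_\ell^*/T_\ell,\qquad (S^*/S)\otimes W(k)\cong T_{\cris}^*/T_{\cris}.
\end{equation}

An algebraic self-correspondence of $X$ of degree zero preserves $S\otimes\bfQ$ and its complement. By the Lefschetz formula, its traces on $V_\ell$ and on $T_{\cris}\otimes\bfQ$ are all equal to one rational number (cf.\ \cite{KaMe}). We refer to this as the \emph{independence of traces}.

\subsection{Lattices, liftings and Tate's theorem}

\begin{proposition}[{Nikulin \cite[Theorem 1.14.2, Corollary 1.13.5]{Ni}}]\label{Nik}
Let $L$ be an even indefinite lattice such that $L^*/L$ is generated by $\rank L-3$ elements. Then $L$ is determined by its signature and $q_L$, it has $U$ as an orthogonal summand, and $O(L)\to O(q_L)$ is surjective.
\end{proposition}

\begin{proposition}\label{facts}
Let $A$ and $X$ be as in \S\ref{coh}, and let $R$ denote the ring of integers of a finite extension of the fraction field of $W(k)$.
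\begin{enumerate}
\item {\rm (\cite[Theorem 6.1, Remark 6.3]{LM}, \cite[Theorem 1.4]{Keum})} The kernel of $\Aut(X)\to O(S)$ is finite, and $\Aut(X)$ acts faithfully on $H_\ell(X)$.
\item {\rm (\cite[Corollaries 2.4, 4.2]{LM})} There is a smooth projective lifting of $X$ over $W(k)$ such that specialization identifies the N\'eron--Severi lattice and the ample cone of the geometric generic fiber with those of $X$.
\item {\rm (\cite[Theorem 1 and its proof]{LS})} Let $\mathcal A$ be an abelian scheme over $R$ lifting $A$. After enlarging $R$, there is a smooth proper $R$-scheme whose fibers are the Kummer surfaces of the fibers of $\mathcal A$.
\item {\rm (\cite[Theorems 1, 2]{MM})} For a smooth proper lifting of $X$ over $R$, the graph of an automorphism of the generic fiber specializes to the graph of an automorphism of $X$ plus products of curves. If the automorphism carries a relatively ample class to a relatively ample class, it extends over $R$.
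\end{enumerate}
\end{proposition}

\begin{proposition}[{Tate, Zarhin, Mori; see \cite[Chap.~XII]{MB}}]\label{Tate}
Let $B$ be an abelian variety over a field finitely generated over $\bfF_2$. The endomorphisms of its rational $\ell$-adic Tate module which commute with the Galois group are those in $\End(B)\otimes\bfQ_\ell$. The Galois invariants of $H^2(\overline B,\bfQ_\ell(1))$ are spanned by divisor classes.
\end{proposition}

\section{The N\'eron--Severi lattice in the case of positive $p$-rank}\label{sec3}

Put $K_1=E_8\oplus D_8$ and $K_2=2D_8$. Then $K_f^*/K_f$, with its form with values in $\bfZ/2\bfZ$, is the split quadratic space of dimension $2f$ over $\bfF_2$. For an even lattice $M$, give $M/2M$ the quadratic form $m^2/2 \bmod 2$. If there is an injective isometry $j:M/2M\to K_f^*/K_f$, we define an even lattice
\begin{equation}\label{Sf}
S_f(M)=\{(m,x)\in M(\tfrac12)\oplus K_f^*:\ j(m)=x \bmod K_f\}.
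\end{equation}
By Witt's theorem, $j$ is unique up to isometries of $K_f^*/K_f$. So the discriminant form of $S_f(M)$ does not depend on $j$. If $M$ is hyperbolic, neither does its isomorphism class, by Proposition \ref{Nik}.

Now let $M=\NS(A)$, and let $\overline N$ be the primitive closure of $N$ in $S$. The index $[\overline N:N]$ and the primitivity of $M(2)$ in $S$ are noted in \cite[\S3]{KM}, following Matsumoto. We need to know the gluing as well, and obtain all of this at once.

\begin{lemma}\label{Nbar}
The orthogonal projection of $S$ to $N^\perp\otimes\bfQ$ is $M(\frac12)$, and $q_{\overline N}\cong q_{K_f}$.
\end{lemma}

\begin{proof}
The group $S/N$ is the Picard group of the smooth locus $Y^\circ$ of $Y$, and $A\setminus A[2]\to Y^\circ$ is an \'etale double cover. Squaring is bijective on $k^\times$, so $H^i(\la\iota\ra,k^\times)=0$ for $i>0$. The Hochschild--Serre sequence gives $S/N\cong\Pic(A)^\iota$. Since $\Pic^0(A)$ is divisible, there is an exact sequence
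\[
0\to\Pic^0(A)[2](k)\to S/N\to M\to0 .
\]
Hence $[\overline N:N]=2^f$ and $S/\overline N\cong M$. The first assertion follows because $\pi^*$ doubles intersection numbers.

As $\det N=2^{4f}$, we have $\det\overline N=2^{2f}$. The group $N^*/N$ is $2$-elementary and all norms in $N^*$ are integers, so the same is true for $\overline N$. Thus $q_{\overline N}$ is a non-degenerate quadratic space of dimension $2f$ over $\bfF_2$. It is split by Milgram's formula, since $\rank\overline N=16\equiv0 \pmod 8$.
\end{proof}

It follows that $S=\{(m,x)\in M(\frac12)\oplus\overline N^*: j(m)=x\bmod\overline N\}$ for a homomorphism $j:M/2M\to\overline N^*/\overline N$. It preserves the quadratic forms because $S$ is even.

\begin{lemma}
The map $j$ is injective.
\end{lemma}

\begin{proof}
If $j(m)=0$, then $(m,0)\in S$ is perpendicular to $N$. Since the singularities of $Y$ are rational, this class comes from a line bundle $L$ on $Y$, and $\pi^*L$ has class $m$. Translations by the group scheme $A[2]$ commute with $\iota$, so $A[2]$ acts on $Y$. Consider the morphism
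\[
A[2]\to\Pic_{Y/k},\qquad x\mapsto t_x^*L\otimes L^{-1}.
\]
Its values at $k$-points are numerically trivial, hence trivial, as $\Pic(Y)\subset S$. The scheme $\Pic_{Y/k}$ is \'etale because $H^1(Y,\calO_Y)=0$. Therefore the morphism is zero. Pulling back to $A$, we see that the homomorphism $A\to\hat A$ defined by $\pi^*L$ kills the group scheme $A[2]$. By \cite[\S23, Theorem 3]{Mu}, this implies $m\in2M$.
\end{proof}

Thus $S$ and $S_f(M)$ have the same signature and discriminant form. Moreover $S_f(M)$ contains $M(2)\oplus K_f$ with index $2^\rho$. By Proposition \ref{Nik} we obtain the following.

\begin{theorem}\label{MainNS}
Let $A$ be an abelian surface of $p$-rank $f\geq1$ and Picard number $\rho$. Then $\rho\leq2f$, and
\[
\NS(\Km(A))\cong S_f(\NS(A)),\qquad|\det\NS(\Km(A))|=2^{2f-\rho}\,|\det\NS(A)|.
\]
\end{theorem}

If $\rho=2f$, then $j$ is bijective. In this case $M/2M$ is non-degenerate, and both determinants are odd.

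\section{The automorphism group in the case of positive $p$-rank}\label{sec4}

We keep the notation of \S\ref{coh}. Let $\mu_X$ be the image of $\Aut(X)$ in $O(T_{\cris})\times\prod_\ell O(T_\ell)$. We shall show that $\mu_X=\mu_A$.

\subsection{The action on transcendental cycles}

\begin{lemma}\label{pm}
Let $\gamma\in O(S)$ preserve the ample cone and act on $S^*/S$ as $\epsilon\in\{\pm1\}$. Then some automorphism of $X$ acts as $\gamma$ on $S$ and as $\epsilon$ on $T_{\cris}$ and on every $T_\ell$. The group $\mu_X$ is finite, contains $-1$, and acts faithfully on each of these modules.
\end{lemma}

\begin{proof}
Take the lifting of Proposition \ref{facts}(2). By the Torelli theorem and the Lefschetz principle, its geometric generic fiber has an automorphism acting as $\gamma$ on $S$ and as $\epsilon$ on the transcendental cycles. By Proposition \ref{facts}(4) it extends over some $R$. Its reduction has the required action, by smooth base change and by the comparison of de Rham and crystalline cohomology \cite{BO}.

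The case $\epsilon=1$ and Proposition \ref{facts}(1) show that the kernel of $\Aut(X)\to\mu_X$ has finite index. Faithfulness then follows from the independence of traces. Finally write $S=U\oplus K$. The isometry $1_U\oplus(-1_K)$ acts as $-1$ on $S^*/S$, and it preserves the ample cone after composition with an element of $W(S)$. So $-1\in\mu_X$.
\end{proof}

The next lemma replaces the irreducibility of the transcendental Hodge structure. Compare \cite{Jang} for odd characteristic.

\begin{lemma}\label{irred}
Let $\zeta\in\mu_X$ have order $d$. Then its minimal polynomial is the cyclotomic polynomial $\Phi_d$. If $f=2$ then $d\leq2$, and if $f=1$ then $d\in\{1,2,3,4,6\}$.
\end{lemma}

\begin{proof}
Let $g\in\Aut(X)$ induce $\zeta$. Fix $\ell$ and write $V_\ell=\bigoplus V^{(e)}$ with $V^{(e)}=\ker\Phi_e(\zeta)$, where $e$ runs over the divisors of $d$. Spread out $A$, $X$, $g$ and a basis of $S$ over a smooth connected $\bfF_2$-scheme $B$ of finite type with function field in $k$, in such a way that all fibers $X_b$ are $K3$ surfaces of height $h$. After a finite \'etale base change, the Zariski closure $\mathcal G$ of the image of $\pi_1(B)$ in $GL(V_\ell)$ is connected. It preserves each $V^{(e)}$.

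Let $b$ be a point of $B$ over a finite field. The complement of $S$ in $H^2_{\cris}(X_b)\otimes\bfQ$ has a corresponding primary decomposition under $g$. The summands are mutually orthogonal subisocrystals, so the slopes of each of them are symmetric about $1$. Since the part of slope $<1$ is simple, all summands except one, with index $e(b)$ say, have pure slope $1$.

Let $e\neq e(b)$. Apply the independence of traces to products of powers of $g$ and of Frobenius. It shows that the characteristic polynomial of Frobenius on $V^{(e)}$ has rational coefficients and that all its roots are $2$-adic units (recall the Tate twist). These roots are integral away from $2$, and they have absolute value $1$ by Weil's theorem. Hence they are roots of unity. Their degrees are at most $5$, so their orders divide $120$.

Let $Z_e\subset\mathcal G$ be the closed set of elements whose $120$-th power is unipotent on $V_\ell/V^{(e)}$. By the Chebotarev theorem the sets $Z_e$ cover $\mathcal G$. As $\mathcal G$ is irreducible, $\mathcal G=Z_e$ for one $e$. By connectedness, $\mathcal G$ is then unipotent on $\bigoplus_{e'\neq e}V^{(e')}$. But $V_\ell$ has no non-zero invariant vector, by Proposition \ref{Tate} applied to $A$. Thus $V_\ell=V^{(e)}$ and $e=d$.

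Consequently $\Phi_d(\zeta)=0$ also on the part of slope $<1$ of $T_{\cris}\otimes\bfQ$. So a primitive $d$-th root of unity has degree at most $h=3-f$ over $\bfQ_2$. This gives the last assertion.
\end{proof}

\subsection{Non-simple abelian surfaces of $p$-rank 1}\label{nonsimple}
Suppose that $A$ has $p$-rank $1$ and is not simple. It has exactly two elliptic subgroups, an ordinary one $E$ and a supersingular one $F$, because $\Hom(E,F)=0$. We have $A\cong(E\times F)/G$ with $G=E\cap F$. The order of $G$ is odd, since $F[2^\infty]$ is local-local and $E[2^\infty]$ has no local-local subgroup. The ring $\End(F)$ is the Hurwitz order in the quaternion algebra ramified at $2$ and $\infty$, and $\Aut_0(F)\cong SL_2(\bfF_3)$.

Let $\Lambda,\Lambda_E,\Lambda_F$ be the $\ell$-adic Tate modules of $A,E,F$, and put $V_E=\Lambda_E\otimes\bfQ$, $V_F=\Lambda_F\otimes\bfQ$. Up to a Tate twist, Poincar\'e duality gives $H_\ell(A)=\bigwedge^2\Lambda$ and
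\[
V_\ell=V_E\otimes V_F .
\]
The form on $V_\ell$ is a multiple of the product of the two Weil pairings.

\begin{lemma}\label{lattice}
Let $\beta\in\End^0(F)$ have order $3$, $4$ or $6$. Then $1\otimes\beta$ preserves $T_\ell$ for all $\ell$ if and only if $G$ is cyclic and $\beta\in\mu_A$.

If $G$ is cyclic of order $n$, there is an isomorphism $S\cong U(n)\oplus2E_8$ under which the action of $1\otimes\mu_A$ on $S^*/S$ given by \eqref{glue} is the one described in the introduction.
\end{lemma}

\begin{proof}
Choose a basis $e_1,e_2$ of the projection of $\Lambda$ to $V_E$ such that $\Lambda_E=\la\ell^ae_1,\ell^be_2\ra$ with $a\geq b$. Then $\Lambda=\la e_1+y_1,e_2+y_2\ra\oplus\Lambda_F$ with $y_i\in V_F$. The classes of $y_1,y_2$ in $V_F/\Lambda_F=F[\ell^\infty]$ have orders $\ell^a,\ell^b$ and generate the $\ell$-part $G_\ell$ of $G$. The dual lattice $T_\ell^*$ is the projection of $\bigwedge^2\Lambda$ to $V_\ell$, that is,
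\begin{equation}\label{Tdual}
T_\ell^*=e_1\otimes\Lambda_F+e_2\otimes\Lambda_F+\bfZ_\ell\,(e_1\otimes y_2-e_2\otimes y_1).
\end{equation}
Since $a\geq b$, it meets $e_1\otimes V_F$ in $e_1\otimes\Lambda_F$. Hence $1\otimes\beta$ preserves $T_\ell$ if and only if $\beta$ preserves $\Lambda_F$ and multiplies the classes of $y_1$ and $y_2$ by one and the same integer.

At the prime $2$, the element $\beta$ lies in the unique maximal order $\End(F)\otimes\bfZ_2$. So the condition for all $\ell$ says that $\beta\in\Aut_0(F)$ and that $\beta$ acts on $G$ as an integer $\lambda$. If $G$ were not cyclic, it would contain some $F[\ell]$, and $(\beta-\lambda)/\ell$ would lie in $\End(F)$. This is impossible, because its discriminant $-3/\ell^2$ or $-4/\ell^2$ is not an integer. The first assertion follows.

Let $G$ be cyclic. We may take $y_2=0$. Then \eqref{Tdual} shows that $T_\ell^*/T_\ell$ is the direct sum of two isotropic subgroups, which are isomorphic as $\mu_A$-modules to $G_\ell$ and to its dual. As $\rho=2f$, the order of $S^*/S$ is odd. The second assertion now follows from \eqref{glue} and Proposition \ref{Nik}.
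\end{proof}

\subsection{The group $\mu_X$}
We return to an arbitrary $A$ of positive $p$-rank.

\begin{lemma}\label{upper}
If $\zeta\in\mu_X$ and $\zeta\neq\pm1$, then $A$ is of cyclic type and $\zeta=1\otimes\beta$ for some $\beta\in\mu_A$.
\end{lemma}

\begin{proof}
By Lemma \ref{irred}, $f=1$, the element $t=\zeta+\zeta^{-1}$ is one of the scalars $0,\pm1$, and $\dim V_\ell=6-\rho$ is even. Hence $\rho=2$. The form $x\cdot(\zeta-\zeta^{-1})y$ on $V_\ell$ is alternating and non-degenerate, and $\det(\zeta-\zeta^{-1})=(t^2-4)^2$. So the determinant of the quadratic space $V_\ell$ is a square. That of $H_\ell(A)$ is $-1$. Therefore $-\det\NS(A)$ is a square in every $\bfQ_\ell$, and hence in $\bfQ$. Thus $\NS(A)$ has a non-zero isotropic class. The corresponding homomorphism $A\to\hat A$ is neither zero nor an isogeny, so $A$ is as in \S\ref{nonsimple}.

Take a finitely generated field of definition for an automorphism inducing $\zeta$ and for $A$, $E$, $F$ and their endomorphisms. Its Galois group acts on $V_F$ by scalars and commutes with $\zeta$. By Proposition \ref{Tate}, $\zeta$ acts on $V_\ell$ as an element of $\mathcal E\otimes\bfQ_\ell$, where $\mathcal E=\End^0(E)\otimes\End^0(F)$. Every $x\in\mathcal E$ is induced by a correspondence, so the trace of $\zeta x$ on $V_\ell$ is rational and independent of $\ell$. The trace form of $\mathcal E$ is non-degenerate. Hence $\zeta$ is given, for all $\ell$, by one element of $\mathcal E$.

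We claim that $\zeta\in1\otimes\End^0(F)$. This is clear if $\End^0(E)=\bfQ$. Otherwise $\End^0(E)=\bfQ(\sqrt{-m})$, a field in which $2$ splits. Write $\zeta=1\otimes\beta+\sqrt{-m}\otimes\beta'$. The inverse of $\zeta$ is its adjoint $1\otimes\overline\beta-\sqrt{-m}\otimes\overline{\beta'}$. From $\zeta+\zeta^{-1}=t$ we get $\beta'\in\bfQ$, and then $\zeta\zeta^{-1}=1$ gives $\beta'(\overline\beta-\beta)=0$. If $\beta'\neq0$, then $\zeta\in\bfQ(\sqrt{-m})$. This is impossible, since $2$ does not split in $\bfQ(\sqrt{-1})$ or in $\bfQ(\sqrt{-3})$. The claim is proved, and Lemma \ref{lattice} finishes the proof.
\end{proof}

\begin{lemma}\label{lower}
If $A$ is of cyclic type $n$, then $\mu_X=1\otimes\mu_A$.
\end{lemma}

\begin{proof}
We know that $\{\pm1\}\subset\mu_X\subset1\otimes\mu_A$. If $n=1$, the automorphisms $1\times\beta$ of $A=E\times F$ descend to $X$ and give the equality.

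Let $n>1$. Then $\mu_A$ preserves a line in some $F[\ell]$. So it does not contain the quaternion group, in which $-1$ is a commutator. Being a subgroup of $SL_2(\bfF_3)$, it is therefore cyclic. Let $\beta$ be a generator, which we may assume to be of order $4$ or $6$. It suffices to find an element of $\mu_X$ of the same order as $\beta$ or $-\beta$.

By Deuring's theorem, the pair $(F,\beta)$ lifts over some $R$. Lift $E$ arbitrarily. The \'etale group $G$ lifts to both curves, and we obtain a lifting of $A=(E\times F)/G$. By the Lefschetz principle we may regard its generic fiber as a complex abelian surface $A'$. It has Picard number $2$. The computation \eqref{Tdual} applies to $A'$ at every prime, including $2$. So $1\otimes\beta$ is a Hodge isometry of the transcendental lattice $T(A')$, and hence of that of $X'=\Km(A')$, which is $T(A')(2)$.

The lattice $\NS(X')$ has rank $18$, and its discriminant group is generated by four elements. By Proposition \ref{Nik}, $1\otimes\beta$ extends to an isometry of $H^2(X',\bfZ)$. After composition with $\pm1$ and an element of $W(\NS(X'))$, it preserves the ample cone. By the Torelli theorem, $X'$ has an automorphism acting on transcendental cycles as $\pm1\otimes\beta$. We specialize it to $X$ by Proposition \ref{facts}(3), (4). Since $X'$ and $X$ have the same Picard number, specialization identifies their spaces $V_\ell$. Products of curves act on $V_\ell$ as zero. So the resulting automorphism of $X$ has the required order on $V_\ell$.
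\end{proof}

These lemmas give our first main result.

\begin{theorem}\label{MainK3}
Let $A$ be any abelian surface over $k$ of $p$-rank $f\geq1$, and put $S=S_f(\NS(A))$. Then
\[
\Aut(\Km(A))\cong\{(\gamma,\beta)\in O^+(S)\times\mu_A:\ \gamma=\beta\text{ on }S^*/S\}\,/\,W(S).
\]
\end{theorem}

\begin{proof}
Identify $S$ with $\NS(X)$ by Theorem \ref{MainNS}, and $\mu_A$ with $\mu_X$ by Lemmas \ref{pm}, \ref{upper} and \ref{lower}. The right hand side is isomorphic to the group $\Gamma$ of those pairs $(\gamma,\beta)$, agreeing on $S^*/S$, for which $\gamma$ preserves the ample cone. The natural map $\Aut(X)\to O(S)\times\mu_X$ is injective by Proposition \ref{facts}(1), and takes values in $\Gamma$ by \eqref{glue}. Its image maps onto $\mu_X$, and contains the kernel of $\Gamma\to\mu_X$ by Lemma \ref{pm}. Hence the image is $\Gamma$.
\end{proof}

\begin{corollary}\label{cor}
Let $A$ have positive $p$-rank.
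\begin{enumerate}
\item If $A$ is not of cyclic type, in particular if $A$ is a Jacobian, then $\Aut(X)$ is isomorphic to the automorphism group of any complex $K3$ surface with N\'eron--Severi lattice $S$ whose transcendental lattice has only the Hodge isometries $\pm1$.
\item $\Aut(X)$ is finite if and only if $A$ is the product of an ordinary and a supersingular elliptic curve.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The Torelli theorem gives the same formula for the complex surface. If $A$ is of cyclic type $n$, then $E$ and $F$ span $U(n)$, which is all of $\NS(A)$ by the determinant formula of Theorem \ref{MainNS}. Such an $A$ has no irreducible principal polarization, so it is not a Jacobian.

(2) By Nikulin \cite{Ni2}, the even hyperbolic lattices of rank at least $17$ with $O^+(S)/W(S)$ finite are $U\oplus E_8\oplus E_7$, $U\oplus2E_8$ and $U\oplus2E_8\oplus A_1$. If $\rho$ is odd, then $\det\NS(A)$ is even and $4$ divides $\det S$. So only $U\oplus2E_8$ can occur. It occurs exactly when $f=1$ and $\NS(A)\cong U$, that is, when $A$ is such a product.
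\end{proof}

\begin{remark}
There are infinitely many $n$ with $|\mu_A|=4$, and also with $|\mu_A|=6$: take $\beta$ of that order and $G=\ker(\beta-\lambda)$ with $\lambda$ a large even integer. For these surfaces $\Aut(X)$ is not generated by involutions, since it maps onto $\mu_A$.
\end{remark}

\section{Kummer surfaces associated with supersingular abelian surfaces}\label{sec5}

Let $A$ be supersingular. Then $Y=A/\la\iota\ra$ has one singular point, the image of $0$, and $X=\Km(A)$ is rational \cite{Ka}.

\begin{lemma}\label{ss1}
$\Aut(X)\cong\Aut_0(A)/\{\pm1\}$.
\end{lemma}

\begin{proof}
A non-zero regular $2$-form on $A$ descends to a nowhere vanishing form on $Y^\circ=(A\setminus\{0\})/\la\iota\ra$. Hence $K_X=-Z$ for a divisor $Z$ supported on the exceptional locus, and $Z\neq0$ as $X$ is rational. By minimality of the resolution, $Z\cdot C\leq0$ for each exceptional curve $C$. The exceptional locus is connected and negative definite. It follows that $Z$ is effective with support the whole locus, and that $|-K_X|=\{Z\}$. Thus every automorphism of $X$ preserves $Y^\circ$.

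By purity, $\pi_1(A\setminus\{0\})=\pi_1(A)\cong\prod_{\ell\neq2}\bfZ_\ell^4$. So this is the only open subgroup of index $2$ in $\pi_1(Y^\circ)$. Every automorphism of $Y^\circ$ therefore lifts to $A\setminus\{0\}$, uniquely up to $\iota$. The lift extends to an automorphism of $A$, which fixes $0$. Conversely $\Aut_0(A)$ acts on $Y$, and hence on $X$.
\end{proof}

Let $F$ be the supersingular elliptic curve and $\calO=\End(F)$ the Hurwitz order. Its action on the Lie algebra of $F$ is a surjection $\calO\to\bfF_4\subset k$. Put $P=GL_2(\calO)/\{\pm1\}$. Reduction gives a homomorphism
\[
\psi:P\to PGL_2(\bfF_4)\cong\frakA_5,
\]
which is surjective since the target is generated by elementary matrices. The relation between $P$ and a Coxeter group in the next proof is due to Johnson and Weiss \cite{JW}; we include the short argument.

\begin{lemma}\label{ss2}
There is an isomorphism $P\cong\Delta\rtimes\frakA_5$ which takes $\ker\psi$ to the group $\Delta$ of \eqref{Delta}.
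\end{lemma}

\begin{proof}
The group $P$ acts faithfully on the lattice $L\cong U\oplus D_4$ of hermitian matrices
\[
ae+be'+x=\begin{pmatrix}a&x\\ \overline x&b\end{pmatrix}\qquad(a,b\in\bfZ,\ x\in\calO),
\]
with norm $2ab-2x\overline x$. The stabilizer of $e'$ in $O^+(L)$ is $D_4\rtimes O(D_4)$, the affine Weyl group of type $F_4$. In the usual coordinates $\epsilon_i$ for $D_4$, let $s_1,\dots,s_6$ be the reflections in
\[
e-e',\quad e'-\epsilon_1-\epsilon_2,\quad\epsilon_2-\epsilon_3,\quad\epsilon_3-\epsilon_4,\quad2\epsilon_4,\quad\epsilon_1-\epsilon_2-\epsilon_3-\epsilon_4 .
\]
They generate a Coxeter group $\calW$ whose diagram is a chain with labels $3,3,3,4,3$, and $s_2,\dots,s_6$ generate the stabilizer of $e'$.

Both $\calW$ and $P$ contain the translations $x\mapsto x+ay$ $(y\in\calO)$ and an element exchanging $e$ and $e'$. For an isotropic vector with $a>0$, a translation achieves $x\overline x\leq a^2/2$, and then $0\leq b\leq a/2$. By induction on $a$, both groups are transitive on the primitive isotropic vectors in the closure of the positive cone. Hence $\calW=O^+(L)$. The stabilizer of $e'$ in $P$ is $D_4\rtimes\big((\calO^\times\times\calO^\times)/\{\pm1\}\big)$, so $[\calW:P]=1152/288=4$.

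Since $\calO$ is Euclidean, $GL_2(\calO)$ is generated by diagonal and elementary matrices. The group $\calO^\times$ is generated by elements $\omega$ of order $3$. Elementary matrices are products of commutators with $\mathrm{diag}(\omega,1)$ and $\mathrm{diag}(-1,1)$, because $\omega-1$ and $2$ generate the unit ideal on either side. So $P$ has no subgroup of index $2$. As $\calW/[\calW,\calW]\cong(\bfZ/2\bfZ)^2$, we conclude that $P=[\calW,\calW]$.

The element $s_5$ has five conjugates $t_1,\dots,t_5$ under $\frakS_5=\la s_1,\dots,s_4\ra$. The Coxeter relations of $\calW$ say exactly that $\calW=\calW_0\rtimes\frakS_5$, where
\[
\calW_0=\la s_6,t_1,\dots,t_5\mid s_6^2=t_i^2=(t_it_j)^2=(s_6t_i)^3=1\ra .
\]
The subgroup of words of even length in $\calW_0$ is $\Delta$, with $x_i=s_6t_i$. Hence $P=\Delta\rtimes\frakA_5$.

The elements $t_it_j=x_i^{-1}x_j$ generate a group $(\bfZ/2\bfZ)^4$ on which $\frakA_5$ acts irreducibly. It does not embed in $\frakA_5$, so it lies in $\ker\psi$. Therefore $\psi(\Delta)$ is a cyclic normal subgroup of $\frakA_5$, hence trivial. Comparing indices gives $\ker\psi=\Delta$.
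\end{proof}

\begin{theorem}\label{MainSS}
Let $A$ be a supersingular abelian surface over $k$. Then $\Aut(\Km(A))$ is the infinite group
\[
\begin{cases}
\Delta\rtimes\frakA_5&\text{if }A\cong F\times F,\\
\Delta\rtimes\bfZ/5\bfZ&\text{if $A$ is isomorphic to the Jacobian of }y^2+y=x^5,\\
\Delta&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
The first case follows from Lemmas \ref{ss1} and \ref{ss2}. Assume that $A\not\cong F^2$. By Oort \cite{Oo}, $A$ contains a unique subgroup isomorphic to $\alpha_2$, and there is an isogeny $q:F^2\to A$ whose kernel is a subgroup $\alpha_2$ with tangent line $t\in\bfP^1(k)\setminus\bfP^1(\bfF_4)$. The composite $F^2\to A\to A/\alpha_2$ is the Frobenius morphism of $F^2$. An element of $\Aut_0(A)$ induces an automorphism of $A/\alpha_2$, which is the Frobenius twist of an automorphism of $F^2$. So it lifts along $q$. Thus $\Aut_0(A)$ is the stabilizer of $t$ in $GL_2(\calO)$. By the two lemmas, $\Aut(X)\cong\Delta\rtimes H_t$, where $H_t$ is the stabilizer of $t$ in $PGL_2(\bfF_4)$.

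If $t\notin\bfP^1(\bfF_{16})$, then $H_t$ is trivial. The twelve points of $\bfP^1(\bfF_{16})\setminus\bfP^1(\bfF_4)$ form one orbit, with stabilizers of order $5$, and so give a single surface $A$. The Jacobian of $y^2+y=x^5$ is supersingular, and it is not superspecial since the Cartier operator takes $x\,dx$ to $dx$. It has an automorphism of order $5$. The kernel of $GL_2(\calO\otimes\bfZ_2)\to GL_2(\bfF_4)$ is a pro-$2$ group, so $\Delta$ has no element of order $5$. Hence this Jacobian is the surface in question.
\end{proof}

\section{Defining relations for the Kummer surface associated with an ordinary curve of genus 2}\label{sec6}

In this section $A$ is the Jacobian of an ordinary curve, and $\rho=1$. We use the following results of \cite[\S3]{KM}. Indices lie in $\{1,2,3,4\}$, the letter $\tau$ denotes a transposition, and $\kappa$ a $3$-cycle.

The group $\Aut(X)$ acts faithfully on $S$. The lattice $S$ is generated by twenty $(-2)$-curves $T_i$, $E_j$ and $E_{ij}$ $(i\neq j)$, whose only mutual intersections are $T_i\cdot E_{ij}=E_j\cdot E_{ij}=1$. The nef cone contains a polyhedron $\calC$ with $38$ faces. They are perpendicular to the twenty curves and to $4+6+8$ vectors $\delta_i$, $\delta_{(ij)}$, $\delta_{(ijl)}$. These vectors have intersection number $1$ with the members of
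\[
\{T_i,E_i\},\qquad\{E_{ij},E_{ji}\},\qquad\{E_{ij},E_{jl},E_{li}\}
\]
respectively, and $0$ with the other curves. To them are attached involutions of $X$, which we call $b_i$, $c_\tau$, $d_\kappa$. Each changes the sign of its vector, and acts on the perpendicular hyperplane as follows.
\begin{itemize}
\item $b_i$ acts trivially.
\item $c_\tau$ is the inversion of a pencil with two fibers of type $\tilde A_7$. It turns both octagons over, and so acts as the permutation $\tau$ of the indices. (It is called a reflection in \cite{KM}, but this permutation matters for the relations.)
\item $d_\kappa$ is the involution defined by a bisection of a pencil with fibers $\tilde A_{11}$ and $\tilde A_3$, and is the covering involution of a double plane. If $\kappa(m)=m$, it exchanges $T_m$ and $E_m$, and reverses each of the three chains of five curves in $\delta_\kappa^\perp$ which join them.
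\end{itemize}
Finally, $\Aut(X)$ is generated by these eighteen involutions and a group $H\cong(\bfZ/2\bfZ)^3$ preserving $\calC$. The group $H$ is generated by the Klein four-group, acting on the indices, and by the Cremona involution $\sigma:T_i\leftrightarrow E_i$.

To find the relations, we realize $\calC$ as a face of a Coxeter polyhedron, namely the one used by Keum and Kond\=o \cite{KeKo} for complex Kummer surfaces of product type. Take a real vector space with basis $h_1,h_2$ and sixteen vectors $E_{ij}$, where $i=j$ is now allowed. Let the only non-zero products be $h_1\cdot h_2=2$ and $E_{ij}^2=-2$. Put
\[
T_i=\tfrac12\Big(h_1-\sum_jE_{ij}\Big),\quad E_j=\tfrac12\Big(h_2-\sum_iE_{ij}\Big),\quad r_\nu=\tfrac12\Big(h_1+h_2-\sum_iE_{i\nu(i)}\Big)\quad(\nu\in\frakS_4).
\]
The vector $r_\nu$ has product $1$ with each $E_{i\nu(i)}$, and is perpendicular to the other $E_{ij}$ and to all $T_i$, $E_j$. Moreover
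\[
r_\nu\cdot r_{\nu'}=1-\tfrac12\#\{i:\nu(i)=\nu'(i)\}.
\]
The vector $5h_1+5h_2-\sum E_{ij}$ has positive norm, and positive product with the $48$ vectors $T_i,E_j,E_{ij},r_\nu$. So these bound a polyhedron $\calD$ in hyperbolic space, with dihedral angles $\pi/2$, $\pi/3$, $\pi/4$. Its images under its reflection group tile the space, and its faces correspond to the subsets of the $48$ vectors with negative definite Gram matrix \cite{Vi}.

Put $r=r_{\mathrm{id}}$. The twenty vectors $T_i,E_j,E_{ij}$ $(i\neq j)$ identify $r^\perp$ with $S\otimes\bfR$. Comparing intersection numbers, we find
\[
\delta_i=E_{ii}+r,\qquad\delta_\tau=r_\tau,\qquad\delta_\kappa=r_\kappa+\tfrac12r,
\]
of norms $-1$, $-1$, $-\frac34$. Hence $\calC=\calD\cap r^\perp$.

The group $\frakS_4$ acts on $\calD$ by permuting all indices. Another symmetry of $\calD$ is
\[
t_\kappa:\quad h_1\leftrightarrow h_2,\qquad E_{ij}\leftrightarrow E_{\kappa(j)\kappa^{-1}(i)}.
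\]
It takes $E_j$ to $T_{\kappa(j)}$ and $r_\nu$ to $r_{\kappa^{-1}\nu^{-1}\kappa^{-1}}$. In particular it exchanges $r$ and $r_\kappa$, and it fixes $r_\tau$ if the support of $\tau$ is contained in that of $\kappa$. We write $\tau\subset\kappa$ for this condition. The above description of the involutions now reads, on $r^\perp$,
\begin{equation}\label{bcd}
b_i=s_{E_{ii}+r},\qquad c_\tau=s_{r_\tau}\circ\tau,\qquad d_\kappa=s_{r+r_\kappa}\circ t_\kappa .
\end{equation}
The reflections here belong to the reflection group of $\calD$. So the involutions preserve the induced face-to-face tiling of the mirror $r^\perp$, and each takes $\calC$ to its neighbor across the corresponding face. It also follows from \eqref{bcd} that the Klein four-group permutes the involutions through their indices, and that $\sigma$ commutes with $b_i$ and $c_\tau$ and conjugates $d_\kappa$ to $d_{\kappa^{-1}}$.

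\begin{lemma}\label{ridges}
A face of codimension two of $\calC$ which meets the ample cone is perpendicular to one of the pairs
\[
\{\delta_i,\delta_{(ij)}\},\qquad\{\delta_{(ij)},\delta_{(ijl)}\},\qquad\{\delta_{(ij)},\delta_{(jl)}\}.
\]
The dihedral angles at these faces are $\pi/2$, $\pi/2$ and $\pi/3$.
\end{lemma}

\begin{proof}
Such a face is not perpendicular to a curve. The products of two distinct vectors $\delta$ are as follows.
\[
\begin{array}{ll}
\delta_i\cdot\delta_j=1,&\delta_\kappa\cdot\delta_{\kappa'}\geq\frac34,\\[3pt]
\delta_i\cdot\delta_\tau=1\text{ if }\tau(i)=i,\ \text{otherwise }0,\qquad&\delta_i\cdot\delta_\kappa=\frac32\text{ if }\kappa(i)=i,\ \text{otherwise }\frac12,\\[3pt]
\delta_\tau\cdot\delta_{\tau'}=1\text{ if }\tau\tau'=\tau'\tau,\ \text{otherwise }\frac12,\qquad&\delta_\tau\cdot\delta_\kappa=0\text{ if }\tau\subset\kappa,\ \text{otherwise }1.
\end{array}
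\]
The negative definite pairs are therefore those in the statement and the pairs $\{\delta_i,\delta_\kappa\}$ with $\kappa(i)\neq i$. For the latter, \eqref{bcd} gives
\[
\delta_i+2\delta_\kappa=E_{ii}+2(r+r_\kappa)=d_\kappa(E_{\kappa(i)\kappa^{-1}(i)}).
\]
This is the class of a $(-2)$-curve, so the face contains no ample class.
\end{proof}

A sequence of successively adjacent tiles in the nef cone, starting from $\calC$, has the form $\calC,\ g_1\calC,\ g_1g_2\calC,\dots$ for a unique word $g_1g_2\cdots$ in the eighteen involutions.

\begin{lemma}\label{cycles}
Up to reversal, the words of the circuits around the faces in Lemma \ref{ridges} are
\[
b_i\,c_{(ij)}\,b_j\,c_{(ij)},\qquad d_{(ijl)}\,c_{(ij)}\,d_{(jil)}\,c_{(ij)},\qquad(c_{(ij)}c_{(il)}c_{(jl)})^2 .
\]
Each of them is the identity in $\Aut(X)$.
\end{lemma}

\begin{proof}
After crossing a wall of $\calC$, we apply its involution to the given face of codimension two. The other wall of $\calC$ through the image gives the next letter. Now $b_i$ and $b_j$ fix $\delta_{(ij)}$, and so do $d_{(ijl)}$ and $d_{(jil)}$, while $c_\tau$ acts on its wall as $\tau$. This gives the three sequences of letters. By the values of the angles, the circuits close after $4$, $4$ and $6$ steps.

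Write $s_{ij}$ for the reflection in $r_{(ij)}$. It commutes with $b_j$ and $d_{(jil)}$, since they fix $r_{(ij)}$. So the first two words are trivial by \eqref{bcd}. For the third, we compute
\[
c_{(ij)}c_{(il)}c_{(jl)}=s_{ij}s_{jl}s_{ij}\circ(il).
\]
The transposition $(il)$ exchanges $s_{ij}$ and $s_{jl}$, so it commutes with the involution $s_{ij}s_{jl}s_{ij}=s_{jl}s_{ij}s_{jl}$. Hence the square is trivial.
\end{proof}

\begin{theorem}\label{MainRel}
Let $X$ be the Kummer surface of an ordinary Jacobian of Picard number one. Then $\Aut(X)\cong G\rtimes H$, where $G$ has the eighteen generators $b_i,c_\tau,d_\kappa$ and the defining relations
\begin{gather*}
b_i^2=c_\tau^2=d_\kappa^2=1,\\
c_{(ij)}b_ic_{(ij)}=b_j,\qquad c_{(ij)}d_{(ijl)}c_{(ij)}=d_{(jil)},\qquad(c_{(ij)}c_{(il)}c_{(jl)})^2=1
\end{gather*}
for distinct $i,j,l$. The abelianization of $\Aut(X)$ is $(\bfZ/2\bfZ)^8$, and the minimal number of generators of $\Aut(X)$ is eight.
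\end{theorem}

\begin{proof}
Let $G$ be the abstract group with this presentation. By Lemma \ref{cycles} there is a surjection $G\rtimes H\to\Aut(X)$. Suppose that $g_1\cdots g_n\eta$, with $\eta\in H$, lies in the kernel. Then $g_1\cdots g_n\calC=\calC$, so the word $g_1\cdots g_n$ describes a loop in the ample cone. This cone is convex and the tiling is locally finite. So the loop can be contracted in the ample cone by a homotopy which avoids faces of codimension three and is transversal to those of codimension two. During the homotopy the word changes by insertion or deletion of squares of letters, and of words of circuits around faces of codimension two. By Lemmas \ref{ridges} and \ref{cycles}, all of these are trivial in $G$. Hence $g_1\cdots g_n=1$ in $G$, and then $\eta=1$.

The group $H$ has five orbits on the eighteen generators: one on the $b_i$, three on the $c_\tau$ and one on the $d_\kappa$. So $\Aut(X)$ is generated by $3+5$ elements. The presentation shows that these map to a basis of an abelianization $(\bfZ/2\bfZ)^8$, so fewer elements do not suffice.
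\end{proof}

\begin{remark}
The proof uses only the action on $S$. So the theorem also holds for the Picard general complex quartics with $4D_4$ singularities of \cite[\S7]{KM}.
\end{remark}

\section{Kummer surfaces associated with the product of two isogenous ordinary elliptic curves}\label{sec7}

Assume that $k\neq\overline\bfF_2$. Let $E$ be an elliptic curve with transcendental $j$-invariant, and let $E'$ be its quotient by a cyclic group of order $n$. Put $X_n=\Km(E\times E')$. The case $n=1$ is treated in \cite{KM}.

\begin{lemma}\label{Xn}
$\NS(X_n)\cong U\oplus2E_8\oplus\la-4n\ra$.
\end{lemma}

\begin{proof}
We have $M=\NS(E\times E')=U\oplus\bfZ v$ with $v^2=-2n$. So the discriminant group of $S=S_2(M)$ has order $4n$. The complement of $j(U)$ in $K_2^*/K_2$ is a split plane containing $j(v)\neq0$. Choose in it an isotropic class $y$ not perpendicular to $j(v)$. Then $(v/2n,y)$ defines an element of $S^*/S$ of norm $-1/4n$ modulo $2$, which must be a generator. Now apply Proposition \ref{Nik}.
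\end{proof}

The homomorphisms in the next proof count intersections with totally geodesic hypersurfaces, an idea which goes back to Millson \cite{Mi}.

\begin{theorem}\label{MainGen}
Let $p_1<\dots<p_m$ be odd primes and let $n>p_m^4$ be a prime. Then every generating set of $\Aut(X_n)$ has more than $m/2$ elements.
\end{theorem}

\begin{proof}
Let $S=\NS(X_n)$, and let $\Gamma$ be the kernel of $O^+(S)\to O(q_S)$. By Theorem \ref{MainK3}, $\Gamma/W(S)$ has index $2$ in $\Aut(X_n)$. A subgroup of index $2$ in a group with $g$ generators is generated by $2g-1$ elements, and homomorphisms $\Gamma\to\bfZ$ kill $W(S)$. So it suffices to find $m$ linearly independent homomorphisms $\Gamma\to\bfZ$.

Write $S=U\oplus K$ and $K=L\oplus\bfZ u$, with $L=2E_8$ and $u^2=-4n$. Choose $w_i\in L$ with $w_i^2\equiv4n\pmod{2p_i^2}$, put $z_i=w_i+u$, and form the Kneser neighbor
\[
K^{(i)}=\{x\in K:\ x\cdot z_i\in p_i\bfZ\}+\bfZ\,z_i/p_i .
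\]
It is even and has the same discriminant form as $K$. So there is an orthogonal decomposition $S\cong U\oplus K^{(i)}$, which we fix for each $i$. Since $p_iL\subset K^{(i)}$, a vector of $K^{(i)*}$ outside $\bfQ u$ has norm at most $-2/p_i^2$. Also $K^{(i)*}\cap\bfQ u=\bfZ v_i$ with $v_i=p_iu/4n$. As $n>p_m^4$, the vectors of norm $-p_j^2/4n$ in $K^{(i)*}$ are $\pm v_i$ if $j=i$, and there are none if $j\neq i$. The vectors $v_i$ and $-v_i$ are not congruent modulo $S$, since $(2v_i)^2\notin\bfZ$.

The set $\Omega_j=\{v\in v_j+S:\ v^2=v_j^2\}$ is $\Gamma$-invariant, and the hyperplanes $v^\perp$ $(v\in\Omega_j)$ are locally finite in the positive cone. For points $x,x'$ of the cone outside these hyperplanes, put
\[
I_j(x,x')=\tfrac12\sum_{v\in\Omega_j}\big(\sgn(v\cdot x')-\sgn(v\cdot x)\big)\in\bfZ .
\]
This function is $\Gamma$-invariant, and $I_j(x,x')+I_j(x',x'')=I_j(x,x'')$. Hence $\phi_j(\gamma)=I_j(x,\gamma x)$ is independent of $x$ and is a homomorphism $\Gamma\to\bfZ$.

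Fix $i$, a primitive isotropic vector $e$ in the summand $U$ of the $i$-th decomposition, and $y\in K^{(i)}$ with $v_i\cdot y\neq0$. The transvection
\[
\gamma_i(x)=x+(x\cdot e)y-(x\cdot y)e-\tfrac12y^2(x\cdot e)e
\]
lies in $\Gamma$ and preserves the convex set $\{x:\ x\cdot e=1,\ x^2>1\}$. If $v^\perp$ contains a point $x$ of this set, the Gram determinant of $e,x,v$ gives $(v\cdot e)^2x^2\leq-v^2$. For $v\in\Omega_j$ we have $-v^2<1$, so $v\cdot e=0$, that is, $v\in K^{(i)*}\oplus\bfZ e$. Therefore $\phi_j(\gamma_i)=0$ for $j\neq i$. For $j=i$ only the vectors $v=v_i+ae$ $(a\in\bfZ)$ contribute. They satisfy $v\cdot x=v_i\cdot x+a$ and $v\cdot\gamma_i(x)=v\cdot x+v_i\cdot y$. Hence $\phi_i(\gamma_i)=v_i\cdot y\neq0$, and $\phi_1,\dots,\phi_m$ are independent.
\end{proof}

\begin{remark}
Corollary \ref{cor}(1) transfers computations over $\bfC$ to characteristic two. By Lemma \ref{Xn}, $\Aut(X_3)$ is the automorphism group of the Ap\'ery--Fermi $K3$ surface, for which Shimada \cite{Sh} gave generators and relations. For an example over $\overline\bfF_2$, let $E$ be the curve $y^2+xy=x^3+1$, whose endomorphism ring has discriminant $-7$. Then $\NS(\Km(E\times E))$ has rank $20$ and determinant $-7$. So $\Aut(\Km(E\times E))$ is the group of the singular $K3$ surface of discriminant $7$, whose generators were found by Ujikawa \cite{Uj}.
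\end{remark}

\end{document}
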